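\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{strategy}[theorem]{Strategy}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{oproblem}[theorem]{Open Problem}

\begin{document}

\title[Planes of Lenz-Barlotti class I.6]{The Moufang Set of a Plane of Lenz-Barlotti Class I.6 is Special and Not Jordan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Class I.6 is the only Lenz-Barlotti class for which it is not known whether it contains a projective plane. We prove that the homology groups of a plane of this class form a special Moufang set, and that this Moufang set does not come from a Jordan division algebra. Consequently, the main conjecture on special Moufang sets implies that the class is empty, which would complete the Lenz-Barlotti classification. Without assuming the conjecture, we show that a plane of class I.6 has an involutory elation and a Fano subplane, and that its homology groups are neither solvable nor periodic, unless they are infinite elementary abelian $3$-groups.
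\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def_I6} Let $P$ be a projective plane.
\begin{enumerate}[(1)]
\item Given a point $X$ and a line $m$, we say that $P$ is {\em $(X,m)$-transitive} if the collineations with center $X$ and axis $m$ are transitive on the points of $m'$ other than $X$ and $m\wedge m'$, for some (equivalently, every) line $m'\neq m$ through $X$.
\item We say that $P$ is of {\em Lenz-Barlotti class I.6} if there are a line $\ell$, a point $Q\in\ell$, and a bijection $\theta$ from $\Omega=\ell\setminus\{Q\}$ onto the set of lines $\neq\ell$ through $Q$, such that $P$ is $(X,m)$-transitive exactly when $X\in\Omega$ and $m=\theta(X)$.
\end{enumerate}
\end{definition}

Lenz \cite{lenz} and Barlotti \cite{barlotti} classified projective planes according to the set of pairs for which they are transitive. Every class in their list is now known either to contain a plane or to be empty, with the exception of I.6, which has been undecided since 1957 (cf.\ \cite[Section 3.1]{dembowski} and \cite[Remark 34.9.16]{banakh}). Paolini \cite{paolini}, after proving that the countable non-Desarguesian planes are Borel complete, asked which Lenz-Barlotti classes have this property. Any complete answer has to deal with the existence problem for I.6, and this problem is our subject.

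Let $P$ be of class I.6 and let $U_X$ be its group of $(X,\theta(X))$-homologies. The groups $U_X$ are conjugate, and $\mathbb{M}(P)=(\Omega,(U_X)_{X\in\Omega})$ is a Moufang set (cf.\ Definition \ref{def_moufang}). We prove:

\begin{theorem}\label{th_special} Let $P$ be a plane of class I.6 and let $U$ be one of the groups $U_X$.
\begin{enumerate}[(1)]
\item The Moufang set $\mathbb{M}(P)$ is special.
\item $P$ has a $(Q,\ell)$-elation of order $2$ and a subplane of order $2$.
\item Either $U$ is an elementary abelian $3$-group, or $U$ is a non-abelian, characteristically simple group with no involutions and with an element of infinite order.
\end{enumerate}
\end{theorem}

Every quadratic Jordan division algebra $J$ gives rise to a special Moufang set $\mathbb{M}(J)$ \cite{dw}, and no other special Moufang sets are known. We exclude all of them, in every characteristic and dimension:

\begin{theorem}\label{th_jordan} Let $P$ be a plane of class I.6. Then there is no quadratic Jordan division algebra $J$ such that $\mathbb{M}(P)\cong\mathbb{M}(J)$.
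\end{theorem}

The following is the main conjecture on special Moufang sets. It is usually stated in two parts (cf.\ \cite{ds,course}).

\begin{conjecture}\label{conj} The root groups of a special Moufang set are abelian, and a special Moufang set with abelian root groups is of the form $\mathbb{M}(J)$.
\end{conjecture}

\begin{corollary}\label{cor_conj} If Conjecture \ref{conj} holds, then there is no projective plane of class I.6. In particular, under this conjecture, the class I.6 is not Borel complete.
\end{corollary}

The earlier work on class I.6 includes the papers of Spencer \cite{spencer}, J\'onsson \cite{jonsson} and L\"uneburg \cite{luneburg}, and it led to the theorem of Yaqub \cite{yaqub} that the class contains no finite plane. The idea of studying the doubly transitive action on $\Omega$ comes from that line of work, and some of the elementary observations at the start of Section \ref{sec_special} may be implicit there. Our arguments do not assume finiteness. They rely on the theory of special Moufang sets of De Medts, Segev, Tent and Weiss \cite{ds,dst,sw}. Independently of Conjecture \ref{conj}, we recover and extend Yaqub's theorem:

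\begin{corollary}\label{cor_uncond}
\begin{enumerate}[(1)]
\item No finite plane is of class I.6.
\item No plane in which the diagonal points of every quadrangle are non-collinear is of class I.6.
\item If the homology groups of a plane of class I.6 are solvable, or periodic, or have non-trivial center, then they are infinite elementary abelian $3$-groups.
\end{enumerate}
\end{corollary}

We do not settle the existence problem unconditionally. The two alternatives of Theorem \ref{th_special}(3) correspond to the two parts of Conjecture \ref{conj}, and what remains is:

\begin{oproblem} Can a counterexample to either part of Conjecture \ref{conj} occur as $\mathbb{M}(P)$?
\end{oproblem}

\section{Preliminaries}

Maps act on the right, and $g^h=h^{-1}gh$. For background on planes see \cite{piper}, and for Moufang sets see \cite{course}.

\begin{definition}\label{def_moufang}
\begin{enumerate}[(1)]
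\item A {\em Moufang set} is a set $\Omega$ with permutation groups $(U_X)_{X\in\Omega}$, called {\em root groups}, such that $U_X$ fixes $X$ and is regular on $\Omega\setminus\{X\}$, and $U_X^u=U_{Xu}$ for every $u$ in a root group. We allow the trivial case $|\Omega|=2$.
\item Fix distinct $0,\infty\in\Omega$ and let $U=\Omega\setminus\{\infty\}$ and $U^*=U\setminus\{0\}$. For $a\in U$ let $\alpha_a\in U_\infty$ map $0$ to $a$. The operation $x+a=x\alpha_a$ makes $U$ a (possibly non-abelian) group isomorphic to $U_\infty$.
\item For $a\in U^*$ we let $\mu_a$ be the unique element of $U_0\alpha_aU_0$ which swaps $0$ and $\infty$. Thus $\mu_a=\beta'\alpha_a\beta$, where $\beta,\beta'\in U_0$ are given by $a\beta=\infty$ and $\infty\beta'=-a$. Notice that $\mu_a^{-1}=\mu_{-a}$.
\item The Moufang set is {\em special} if $(-x)\mu_a=-(x\mu_a)$ for all $a,x\in U^*$.
\end{enumerate}
\end{definition}

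An automorphism of a Moufang set which fixes $0$ and $\infty$ induces an automorphism of the group $U$. In $\mathbb{M}(J)$ the group $U$ is the additive group of $J$, and $x\mu_a$ is the image of $-x^{-1}$ under the quadratic operator of $a$ \cite{dw}. When $J$ is a Jordan subalgebra of an associative ring, this reads $x\mu_a=-ax^{-1}a$.

\begin{fact}[{\cite[Section 4]{ds} and \cite{dst}; cf.\ \cite[Section 7]{course}}]\label{fact_special} In a special Moufang set the following hold for $a,b\in U^*$.
\begin{enumerate}[(1)]
\item The order of $a$ is prime or infinite. If $na\neq0$, then $a$ has a unique $n$-th root $a/n$, and $(na)\mu_b=(a\mu_b)/n$.
\item If $\mu_a=\mu_b$, then $b=\pm a$.
\item If $a+b\neq0$, then $a\mu_{a+b}=-b-a+a\mu_b-b$.
\item If $U$ contains an involution, then $U$ has exponent $2$.
\item $U$ is abelian if and only if $\mu_x^2=1$ for all $x\in U^*$.
\item If $U$ is abelian, then it is a vector space over a prime field, and for every non-zero scalar $\lambda$ we have $a\mu_{\lambda b}=\lambda^2(a\mu_b)$.
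\end{enumerate}
\end{fact}

\begin{fact}[\cite{sw}]\label{fact_sw} In a special Moufang set, either $U$ has exponent $2$, or no proper non-trivial subgroup of $U$ is invariant under all the maps $\mu_a\mu_b$.
\end{fact}

\begin{fact}[{\cite[\S6, Theorem 9]{steinberg}}]\label{fact_st} The group $SL_2(\mathbb{F}_p)$ is presented by generators $x_\pm(t)$, for $t\in\mathbb{F}_p$, and the relations
$$x_\pm(s)x_\pm(t)=x_\pm(s+t),\qquad w_\pm(t)x_\pm(s)w_\pm(t)^{-1}=x_\mp(-s/t^2)\quad(t\neq0),$$
where $w_\pm(t)=x_\pm(t)x_\mp(-1/t)x_\pm(t)$.
\end{fact}

\begin{fact}[\cite{zelmanov}]\label{fact_zel} A Jordan division algebra of characteristic $\neq2$ is one of the following: the Jordan algebra $D^+$ of a division ring $D$; the algebra $H(D,*)$ of symmetric elements of a division ring with involution; the Jordan algebra of an anisotropic quadratic form over a field; an Albert algebra over a field, with anisotropic cubic norm.
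\end{fact}

\begin{fact}[Cf.\ \cite{dembowski,piper}]\label{fact_planes}
\begin{enumerate}[(1)]
\item Planes of order at most $4$ are Desarguesian, and there is no plane of order $6$.
\item (Baer) An involutory collineation is either central, or its fixed elements form a Baer subplane. If this subplane has finite order $m$, then the plane has order $m^2$.
\end{enumerate}
\end{fact}

We will pass to subplanes, which may have additional transitivities. For this reason we work with a notion weaker than class I.6.

\begin{definition}\label{def_system} A {\em homology system} is a projective plane $P$ with a flag $(Q,\ell)$ and a bijection $\theta$ from $\Omega=\ell\setminus\{Q\}$ onto the lines $\neq\ell$ through $Q$, such that for each $X\in\Omega$:
\begin{enumerate}[(A)]
\item $P$ is $(X,\theta(X))$-transitive;
\item every element of the group $U_X$ of $(X,\theta(X))$-homologies commutes with $\theta$.
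\end{enumerate}
An {\em automorphism} of the system is a collineation which fixes $Q$ and $\ell$ and commutes with $\theta$. The {\em order} of the system is $|\Omega|$, which is the order of $P$.
\end{definition}

In a homology system, $\mathbb{M}(P)=(\Omega,(U_X)_{X\in\Omega})$ is a Moufang set. A plane of class I.6 is a homology system, since collineations permute the pairs for which a plane is transitive. Its order is greater than $4$, by Fact \ref{fact_planes}(1).

\section{Proof of Theorem \ref{th_special}}\label{sec_special}

Throughout this section $P$ is a homology system. Each $U_X$ acts faithfully on $\Omega$, and so the formula $\mu_a=\beta'\alpha_a\beta$ defines an automorphism of $P$, again with $\mu_a^{-1}=\mu_{-a}$. From now on $\mu_a$ denotes this collineation. We write ``on $\Omega$'' when an equation concerns only the induced permutations of $\Omega$, as do those of Fact \ref{fact_special}.

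\begin{strategy} The proof has four steps:
\begin{enumerate}[(1)]
\item show that the $\mu_a$ induce all but two of the perspectivities from $\theta(\infty)$ to $\theta(0)$ with center in $\Omega$, and deduce that $\mathbb{M}(P)$ is special;
\item use Baer's theorem to show that periodic root groups are abelian;
\item use a fixed subplane to bound the kernel of the action on $\Omega$;
\item use the two missing perspectivities to exclude abelian root groups of characteristic different from $3$.
\end{enumerate}
\end{strategy}

\begin{notation} For $X\in\Omega$ let $F_X=\theta(X)\setminus\{Q\}$. For $X\neq Y$ let $f_{XY}:F_X\to F_Y$ be the perspectivity with center $Y$, that is, $pf_{XY}=(p\vee Y)\wedge\theta(Y)$.
\end{notation}

Let $u\in U_X$, $Y\neq X$ and $Z=Yu$. As $u$ is an automorphism which is trivial on $F_X$, we have $f_{XY}u=f_{XZ}$ and $uf_{ZX}=f_{YX}$. Hence:
\begin{equation}\label{eq_u}\tag{$*$}
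u|_{F_Y}=f_{XY}^{-1}f_{XZ}=f_{YX}f_{ZX}^{-1}.
\end{equation}

\begin{lemma}\label{lem_c} There is a $(Q,\ell)$-elation $c\neq1$ with $c|_{F_X}=f_{XY}f_{YX}$ for all $X\neq Y$.
\end{lemma}

\begin{proof} By (\ref{eq_u}) and the transitivity of $U_X$, the map $f_{XY}f_{YX}$ does not depend on $Y$. So we get a permutation $c$ of the points outside $\ell$, and it commutes with every $f_{XY}$. For $q\in F_Y$, the points of $q\vee Y$ outside $\ell$ are $q$ and the points $qf_{XY}^{-1}$ with $X\neq Y$. Thus $c$ maps this line to $qc\vee Y$, and so it extends to a $(Q,\ell)$-elation. Finally, $c\neq1$ because $f_{XY}$ and $f_{YX}^{-1}$ are perspectivities with different centers.
\end{proof}

\begin{notation} Let $F=F_0\cup F_\infty$, and let $d$ be the permutation of $F$ which is $f_{0\infty}$ on $F_0$ and $f_{\infty0}$ on $F_\infty$. An automorphism stabilizing $\{0,\infty\}$ commutes with $d$. It is determined by its restriction to $F$, and we identify the two. Thus $d^2=c$. We let
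$$S=\{\mu_a:a\in U^*\}\cup\{d,d^{-1}\}.$$
\end{notation}

\begin{lemma}\label{lem_key}
\begin{enumerate}[(1)]
\item The listed elements of $S$ are pairwise distinct. If one of the points $p,q$ is in $F_0$ and the other is in $F_\infty$, then $qs=p$ for exactly one $s\in S$.
\item Let $g$ be an automorphism. If $g$ fixes $0$ and $\infty$, then $\mu_a^g=\mu_{ag}$. If $g$ swaps them, then $\mu_a^g=\mu_{-(ag)}$.
\item $\mathbb{M}(P)$ is special, and $a\mu_a=-a$.
\item If $\beta\in U_0$ and $\infty\beta=-a$, then $\mu_a=\beta\alpha_a\beta=\alpha_a\beta\alpha_a$, and conjugation by $\mu_a$ swaps $\alpha_a$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof} For $Z\in\Omega$ let $\pi_Z:F_\infty\to F_0$ be the perspectivity with center $Z$. On $F_\infty$ we have $\pi_0=d$ and $\pi_\infty=d^{-1}$, while $\pi_a=f_{\infty a}f_{0a}^{-1}$ for $a\in U^*$. Write $\mu_a=\beta'\alpha_a\beta$ as in Definition \ref{def_moufang}(3). Since $\beta'$ is trivial on $F_0$, two applications of (\ref{eq_u}) give
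$$\mu_a|_{F_0}=(f_{\infty0}^{-1}f_{\infty a})(f_{0a}^{-1}f_{0\infty})=d^{-1}\pi_ad.$$
As $\mu_a$ commutes with $d$ and $\mu_a=\mu_{-a}^{-1}$, we obtain:
\begin{enumerate}[$(\star)$]
\item $\mu_a|_{F_\infty}=\pi_a$ and $\mu_a|_{F_0}=\pi_{-a}^{-1}$.
\end{enumerate}
Item (1) follows, because $p\vee q$ meets $\Omega$ in exactly one point.

Conjugation by $g$ turns a perspectivity with center $a$ into one with center $ag$. So, by $(\star)$, the two sides of the relevant equation in (2) agree on one of $F_0$ and $F_\infty$. Both sides commute with $d$, and hence they are equal.

Let $g$ swap $0$ and $\infty$. Applying (2) to $\mu_{-a}^g=(\mu_a^g)^{-1}$, and then using (1), we get $(-a)g=-(ag)$. In the same way, $\mu_a^{\mu_a}=\mu_a$ gives $a\mu_a=-a$. This proves (3).

By (3), the element $\alpha_a^{\mu_a}$ of $U_0$ maps $\infty$ to $-a$ and $a$ to $\infty$. Thus $\alpha_a^{\mu_a}=\beta'=\beta$ and $\mu_a=\beta\alpha_a\beta$. The equation $\alpha_a\mu_a=\mu_a\beta$ now gives $\alpha_a\beta\alpha_a=\beta\alpha_a\beta$, and (4) follows.
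\end{proof}

\begin{lemma}\label{lem_periodic} If $U$ is periodic, then it is abelian.
\end{lemma}

\begin{proof} By Fact \ref{fact_special}(1), (4) and (5), it suffices to show that $\mu_a^2=1$ on $\Omega$ when $a$ has odd prime order $p$. Let $\alpha=\alpha_a$ and $\beta=\alpha^{\mu_a}$. For $t\in\mathbb{F}_p^\times$, Fact \ref{fact_special}(1) gives $\infty\beta^{1/t}=(a/t)\mu_a=-ta$. So, by Lemma \ref{lem_key}(4),
$$\mu_{ta}=\alpha^t\beta^{1/t}\alpha^t=\beta^{1/t}\alpha^t\beta^{1/t},$$
and conjugation by this element swaps $\alpha^t$ and $\beta^{1/t}$. Hence the collineations $x_+(t)=\alpha^t$ and $x_-(t)=\beta^{-t}$ satisfy the relations of Fact \ref{fact_st}, with $w_+(1)=\mu_a$. It follows that $\mu_a^4=1$.

Since $a\neq-a$, Lemma \ref{lem_key}(1) shows that $\mu_a^2$ has no fixed point in $F$. So $\mu_a^2$ is an involution which fixes the line $\theta(\infty)$ and only one point on it. Its fixed elements do not form a subplane, and thus it is central, by Fact \ref{fact_planes}(2). It fixes the three points $Q,0,\infty$ of $\ell$, and so its axis is $\ell$.
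\end{proof}

\begin{lemma}\label{lem_small} If $U$ is abelian and $a\mu_b=\pm a$ for all $a,b\in U^*$, then $|\Omega|\leq4$.
\end{lemma}

\begin{proof} Fix $a\in U^*$ and let $b\neq0,-a$. By Fact \ref{fact_special}(3), $a\mu_{a+b}=a\mu_b-a-2b$. In characteristic $2$ this says that $a=0$, so there is no such $b$ and $|U|=2$. Otherwise it gives $2b\in\{a,-a,-3a\}$, so that $|U|$ is $3$ or $5$. The latter is impossible, since there is no plane of order $6$.
\end{proof}

\begin{notation} Let $N$ be the group generated by $c$ and the $\mu_a$. Let $T$ be the subgroup of $N$ fixing $0$ and $\infty$, and let $T_q\leq T$ be the stabilizer of $q\in F$. Let $E$ be the kernel of the action of $N$ on $\Omega$.
\end{notation}

The group $E$ contains $c$ and consists of $(Q,\ell)$-elations, so it acts freely on $F$. It is central in $N$, by Lemma \ref{lem_key}(2) and because $c=d^2$.

\begin{remark}\label{rem_sub} Let $K\subseteq T_q$. Then $K$ fixes the quadrangle $0,\infty,q,qc$, and so its fixed elements form a subplane $P^K$. This subplane contains $Q$ and $\ell$ and is closed under $\theta^{\pm1}$. If $K$ fixes $X,Y,Z\in\Omega$, where $Y,Z\neq X$, then it centralizes the unique element of $U_X$ mapping $Y$ to $Z$, which therefore acts on $P^K$. Hence $P^K$ is a homology system with root group $C_U(K)$, and its maps $c$, $d$ and $\mu_a$ are the restrictions of those of $P$.
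\end{remark}

\begin{lemma}\label{lem_regular} If $T_q=1$ for some $q\in F$, then $|\Omega|\leq4$.
\end{lemma}

\begin{proof} Suppose that $|\Omega|\geq5$. Since $T_q=T_{qd}$, we may assume that $q\in F_\infty$. The set $q(N\setminus T)$ contains $F_0\setminus\{qd,qd^{-1}\}$, which has at least three points. So $qT$, and hence $qdT$, has at least three points. Thus $qdT$ meets $qN$, and there is $\delta\in N\setminus T$ with $q\delta=qd$. Then $q\delta^{-1}=qd^{-1}$ and $q\delta^2=qc$. As $T_q=1$, Lemma \ref{lem_key}(1) gives
$$\delta^2=c,\qquad N\setminus T=\{\mu_a:a\in U^*\}\sqcup\{\delta,\delta^{-1}\}.$$
The first set in this union is closed under conjugation, and so the second is too. Since $\delta^{-1}\in\delta E$, we conclude that $\delta E$ is central in $N/E$. By Lemma \ref{lem_key}(2) and Fact \ref{fact_special}(2), $a\delta=\pm a$ for every $a\in U^*$.

Now $\delta$ acts on $U^*$ as an automorphism of $U$ followed by some $\mu_b$. So, if $2a\neq0$, then $(2a)\delta=(a\delta)/2$, which forces $4a=\pm a$. Hence $U$ is periodic, and thus abelian by Lemma \ref{lem_periodic}.

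By Fact \ref{fact_special}(5), every element of $N\setminus T$ has its square in $E$. Since $\delta E$ is a central involution, $N/E$ has exponent $2$, and so it is abelian. Using Lemma \ref{lem_key}(2) and Fact \ref{fact_special}(2) again, we get $a\mu_b=\pm a$ for all $a,b\in U^*$. This contradicts Lemma \ref{lem_small}.
\end{proof}

\begin{lemma}\label{lem_E} For $q\in F$, the order $m=|C_U(T_q)|+1$ of $P^{T_q}$ is at most $4$, and $E$ acts faithfully on $P^{T_q}$ as a group of $(Q,\ell)$-elations. In particular $|E|$ divides $m$.
\end{lemma}

\begin{proof} The group $N$ of the system $P^{T_q}$ consists of restrictions of elements of $N$, and those which fix $q$ restrict to the identity. So Lemma \ref{lem_regular} applies to $P^{T_q}$. The rest holds because $E$ centralizes $T_q$ and acts freely on $F$.
\end{proof}

\begin{lemma}\label{lem_scalar} Suppose that $U\neq0$ is a vector space over a field $k$, and that $a\mu_{\lambda b}=\lambda^2(a\mu_b)$ for all $a,b\in U^*$ and $\lambda\in k^\times$. Then $|k|\leq3$.
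\end{lemma}

\begin{proof} Let $\lambda\in k^\times$, fix $b\in U^*$ and let $r=\mu_b^{-1}\mu_{\lambda b}$. Then $r$ acts on $U$ as $\lambda^2$, and so $\mu_{\lambda x}\in\mu_xrE$ for all $x\in U^*$. For $q\in F_\infty$ consider the map
$$\psi:U^*\to F_0/E,\qquad\psi(x)=q\mu_xE.$$
By Lemma \ref{lem_key}(1), the fiber of $\psi$ over $qdE$ has $|E|-2$ elements, and all other fibers have $|E|$ elements. These numbers are different, since $E$ is finite. As $\psi(\lambda x)=\psi(x)r$, it follows that $r$ fixes $qdE$.

But $q$ was arbitrary, so $r$ is trivial on $F_0/E$, and multiplication by $\lambda$ preserves every fiber of $\psi$. Since $2\leq|E|\leq4$, some fiber has one or two elements. Thus $\lambda^2=1$ for all $\lambda\in k^\times$.
\end{proof}

\begin{lemma}\label{lem_two} If $U$ contains an involution, then $|\Omega|=3$.
\end{lemma}

\begin{proof} By Fact \ref{fact_special}(4), $U$ has exponent $2$. So each $\mu_a$ is an involution, and $\mu_a^g=\mu_{ag}$ for all $g\in N$. Fact \ref{fact_special}(3) gives:
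\begin{enumerate}[$(\star_1)$]
\item if $a\neq b$ are in $U^*$, then $a\mu_{a+b}=a\mu_b+a$, and in particular $a\mu_b\neq a$.
\end{enumerate}
Fix $q\in F_\infty$. The integer $m$ of Lemma \ref{lem_E} is $2$ or $3$, and so $E=\langle c\rangle$ has order $2$ or $3$.

Suppose that $|E|=2$ and let $a\in U^*$. As $c$ swaps $qd$ and $qd^{-1}$, we have $q\mu_ac=q\mu_b$ for some $b\neq a$. Then $q\mu_b\mu_a=qc$, so $q\mu_b\mu_a\mu_b=q\mu_bc=q\mu_a$. By Lemma \ref{lem_key}(1) we get $a\mu_b=a$, contrary to $(\star_1)$.

So $|E|=3$. For $p\in F$ we have $pdE=\{pd,pd^{-1},pd^3\}$, and there is a unique $e(p)\in U^*$ with $p\mu_{e(p)}=pd^3$. By uniqueness, $e(pg)=e(p)g$ for $g\in N$. Let $e=e(q)$. We claim:
\begin{enumerate}[$(\star_2)$]
\item for $x,y\in U^*$, we have $q\mu_xE=q\mu_yE$ if and only if $e\mu_x=e\mu_y$.
\end{enumerate}
The forward direction holds because $e(p)$ depends only on $pE$. Conversely, suppose that $e\mu_x=e\mu_y$, and let $p=q\mu_x\mu_y$. Then $e(p)=e$. Choose $s\in S$ with $qs=pd$. The permutation $\mu_ed^{-3}$ fixes $q$ and $pd$, and it conjugates $s$ to $s^{\mu_e}\in S$. Thus $s^{\mu_e}=s$, and $(\star_1)$ gives $s\in\{d,d^{-1},\mu_e\}$. Hence $p\in qE$, which proves $(\star_2)$.

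The equivalence relation in $(\star_2)$ partitions $U\setminus\{0,e\}$ into triples. We claim:
\begin{enumerate}[$(\star_3)$]
\item each of these triples has sum $0$.
\end{enumerate}
Label a triple as $x,y,w$, with $q\mu_y=q\mu_xc$ and $q\mu_w=q\mu_xc^2$. Then $q\mu_x\mu_y=qc^{-1}$, so $q\mu_x\mu_y\mu_x=q\mu_w$. Hence $\mu_x\mu_y\mu_x=\mu_w$, and $\mu_x$ swaps $y$ and $w$. By cyclic symmetry $\mu_y$ swaps $w$ and $x$, so that also $\mu_y\mu_x\mu_y=\mu_w$. Therefore $t=\mu_x\mu_y$ satisfies $t^3=1$ and maps $x\mapsto w\mapsto y\mapsto x$.

By Lemma \ref{lem_key}(4) we have $\alpha_x\mu_x\alpha_x=\mu_x\alpha_x\mu_x$. Evaluating at $y$, and letting $v=(y+x)\mu_x$, we get
$$v+x=(w+x)\mu_x=(y+x)t\mu_x=vt^{-1}.$$
So $x=v+vt^{-1}$, and $x+y+w=x+xt+xt^2=0$. This proves $(\star_3)$.

Finally, $(\star_1)$ gives $e\mu_{x+e}=e\mu_x+e$ for $x\neq0,e$. So, by $(\star_2)$, if $\{x,y,w\}$ is one of the triples, then so is $\{x+e,y+e,w+e\}$. Their sums differ by $e$, contrary to $(\star_3)$. Hence there are no triples, and $U=\{0,e\}$.
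\end{proof}

\begin{proof}[Proof of Theorem \ref{th_special}] Let $P$ be of class I.6, so that $|\Omega|>4$. Item (1) is Lemma \ref{lem_key}(3).

By Lemma \ref{lem_two}, $U$ has no involutions. Thus, for $q\in F_\infty$, the plane $P^{T_q}$ of Lemma \ref{lem_E} is the Desarguesian plane of order $2$ or $4$. Its non-trivial elations are involutions, and so $c^2=1$. Then $q,qd,qd^2,qd^3$ is a quadrangle whose diagonal points are the collinear points $0,\infty,Q$. This proves (2).

If $U$ is abelian, then it has exponent $3$, by Fact \ref{fact_special}(6), Lemma \ref{lem_scalar} and the absence of involutions. If $U$ is not abelian, then it is characteristically simple by Fact \ref{fact_sw}, and it is not periodic by Lemma \ref{lem_periodic}. This proves (3).
\end{proof}

\section{Proof of Theorem \ref{th_jordan}}

We keep the notation of Section \ref{sec_special}. Lemma \ref{lem_scalar} says nothing about Jordan algebras whose only scalars are those of $\mathbb{F}_3$. To handle these we look for additional scalars in fixed subplanes.

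\begin{definition} Let $P$ be a homology system.
\begin{enumerate}[(1)]
\item Let $(A,*)$ be an associative ring with involution, of characteristic $3$, with no non-zero nilpotent elements, in which all non-zero symmetric elements are invertible. We say that $P$ is {\em hermitian over $(A,*)$} if $U$ is identified with the additive group $H(A,*)$ of symmetric elements so that $x\mu_a=-ax^{-1}a$.
\item We say that $P$ is {\em semiregular} if, for every $q\in F$, no non-trivial element of $T_q$ fixes an element of $U^*$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem_herm} Let $P$ be hermitian over $(A,*)$.
\begin{enumerate}[(i)]
\item Each $t\in T$ acts on $U$ as $y\mapsto z^*yz$ for some unit $z$ of $A$. Indeed, $T$ is generated by $c$ and the elements $\mu_a\mu_b$, and for the latter we can take $z=a^{-1}b$.
\item Any given $a\in U^*$ can be normalized to $1$. To do so, replace $*$ by the involution $x\mapsto ax^*a^{-1}$, and change the identification by $x\mapsto xa^{-1}$. This preserves the formula for the $\mu$-maps, and does not change the involution on the center of $A$.
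\item A symmetric element $\lambda$ with $\lambda^2=1$ equals $\pm1$, since $\lambda-1$ and $\lambda+1$ are symmetric and have product $0$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem_descent} Let $P$ be hermitian, and suppose that $1\neq t\in T_q$ fixes an element of $U^*$. Then $t$ is an involution, and $P^t$ is hermitian and semiregular.
\end{lemma}

\begin{proof} Normalize the fixed element to $1$, and let $t$ act as $y\mapsto z^*yz$. Then $z^*=z^{-1}$. The centralizer $A'$ of $z$ in $A$ is closed under $*$ and under inverses, and $C_U(t)=H(A',*)$. So $P^t$ is hermitian over $(A',*)$, by Remark \ref{rem_sub}. Also, $z$ is not central in $A$, because $T_q\cap E=1$.

The symmetric elements of the center of $A'$ form a field, and Lemma \ref{lem_scalar} applied to $P^t$ shows that this field is $\mathbb{F}_3$. It contains $\lambda=z+z^{-1}$. If $\lambda=\pm1$, then $(z+\lambda)^2=z^2-\lambda z+1=0$, and so $z=-\lambda$ is central, which is false. Hence $\lambda=0$, that is:
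$$z^*=-z,\qquad z^2=-1.$$
In particular $t^2\in T_q\cap E=1$.

If $A$ had a central element $i$ with $i^*=-i$ and $i^2=-1$, then $zi$ would be symmetric with square $1$, and so $z=\pm i$ would be central. Thus, in view of Remark \ref{rem_herm}(ii), the argument so far also shows that a hermitian system over a ring with such an element $i$ is semiregular. This applies to $P^t$, taking $i=z$.
\end{proof}

\begin{lemma}\label{lem_semireg} If $P$ is hermitian and semiregular, then $|\Omega|\leq4$.
\end{lemma}

\begin{proof} Fix $q\in F_\infty$. By Lemma \ref{lem_regular} we may assume that $T_q\neq1$. Then $C_U(T_q)=0$, and so $E=\langle c\rangle$ has order $2$, by Lemma \ref{lem_E}. Since $\mu_a^2\in E$ and $\mu_a\neq\mu_{-a}$, we have $s^2=c$ for every $s\in S$. Together with Lemma \ref{lem_key}(1), this gives:
\begin{enumerate}[$(\star_1)$]
\item for $p\in F$ and $a,b\in U^*$, we have $p\mu_aE=p\mu_bE$ if and only if $b=\pm a$.
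\end{enumerate}
By Lemma \ref{lem_small} it suffices to prove that $a\mu_b=\pm a$ for all $a,b\in U^*$. This is clear if $b=\pm a$, so suppose otherwise. By $(\star_1)$, the point $qd\mu_b^{-1}\mu_a^{-1}$ of $F_0$ is not in $qdE=\{qd,qd^{-1}\}$, and so it equals $q\mu_x$ for some $x\in U^*$. Let
$$g=\mu_x\mu_a\mu_b,\qquad\text{so that}\qquad qg=qd.$$
We claim:
\begin{enumerate}[$(\star_2)$]
\item $g^2=c$.
\end{enumerate}
Let $u=xa^{-1}b$. For $y\in U^*$ we have $yg=-u^*y^{-1}u$, and so $yg^2=u^*u^{-1}y(u^*)^{-1}u$. It follows that $g^2$ fixes $u+u^*$, and that $g^2$ is trivial on $U$ if $u+u^*=0$. In either case the element $g^2c^{-1}$ of $T_q$ fixes an element of $U^*$. Semiregularity gives $(\star_2)$. Next we claim:
\begin{enumerate}[$(\star_3)$]
\item $pg\in pdE$ for every $p\in F$.
\end{enumerate}
Choose $s\in S$ with $ps=pg$. Then $s^g\in S$, and
$$(pg)s^g=psg=pg^2=pc=ps^2=(pg)s,$$
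so $s^g=s$. Suppose that $s=\mu_y$. Then $g\mu_y^{-1}$ is in $T_p$ and commutes with $\mu_y$, so it fixes $y$, by Lemma \ref{lem_key}. By semiregularity $g=\mu_y$, which contradicts $qg=qd$. Hence $s=d^{\pm1}$, proving $(\star_3)$.

By $(\star_3)$, the maps $\mu_a\mu_b$ and $\mu_x^{-1}d$ induce the same permutation of $F/E$. The square of the latter is trivial, and so the involutions induced by $\mu_a$ and $\mu_b$ on $F/E$ commute. Since $\mu_a^{\mu_b}=\mu_{-(a\mu_b)}$, it follows from $(\star_1)$ that $a\mu_b=\pm a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_jordan}] Suppose that $P$ is of class I.6 and that $\mathbb{M}(P)\cong\mathbb{M}(J)$, and choose $0$ and $\infty$ to match this isomorphism. By Theorem \ref{th_special}(3), $J$ has characteristic $3$. We apply Fact \ref{fact_zel}.

In the last two cases of that fact the base field is $\mathbb{F}_3$, by Lemma \ref{lem_scalar}. By the Chevalley-Warning theorem, the Albert case does not occur, and in the quadratic form case $\dim J\leq2$, so that $J$ is a field. Thus $J$ is $H(D,*)$ or $D^+$. The latter is $H(D\times D^{op},*)$ for the exchange involution. In both cases $P$ is hermitian.

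Since $|\Omega|>4$, Lemma \ref{lem_semireg} shows that $P$ is not semiregular. By Lemmas \ref{lem_descent} and \ref{lem_semireg}, there is an involution $t$ whose fixed elements form a subplane of order at most $4$. Such an involution is not a central collineation, and so $|\Omega|\in\{9,16\}$ by Fact \ref{fact_planes}(2). But $|\Omega|-1=|J|$ is then a power of $3$, a contradiction.
\end{proof}

\section{Other proofs}

Corollary \ref{cor_conj} follows at once from Theorems \ref{th_special}(1) and \ref{th_jordan}. For Corollary \ref{cor_uncond} we use one more fact.

\begin{fact}[\cite{segev}]\label{fact_finite} A finite special Moufang set whose root groups have odd order is isomorphic to $\mathbb{M}(k)$ for a finite field $k$.
\end{fact}

\begin{proof}[Proof of Corollary \ref{cor_uncond}] Item (1) follows from Theorems \ref{th_special} and \ref{th_jordan} and Fact \ref{fact_finite}. Item (2) follows from Theorem \ref{th_special}(2). A non-abelian characteristically simple group is perfect and has trivial center, and so (3) follows from Theorem \ref{th_special}(3) and item (1).
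\end{proof}

\end{document}
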